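\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.1cm,right=3.1cm,top=3.4cm,bottom=3.4cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\D}{D^{s,p}(\mathbb{R}^N)}

\title[Decay of fractional Sobolev extremals]{A short proof of the optimal decay\\ of fractional Sobolev extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brasco, Mosconi and Squassina on the behavior at infinity of fractional Sobolev extremals. The argument is the same for all $p>1$, uses no barriers and no regularity theory, and identifies the limit.
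\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main result}

\noindent
For $1<p<N$, the extremals of the classical Sobolev inequality are known from the work of T.\,Aubin \cite{Au} and G.\,Talenti \cite{Ta}. Up to multiples, translations and dilations, the only one is
\[
\big(1+|x|^{\frac{p}{p-1}}\big)^{\frac{p-N}{p}}.
\]
One reads off this formula that, at infinity, an extremal is asymptotic to a multiple of the fundamental solution of the $p$-Laplacian.

\vskip.2cm
We are concerned with the fractional counterpart of this fact. Fix $N\ge 1$, $0<s<1$ and $p>1$ with $sp<N$, and set
\[
q=\frac{Np}{N-sp},\qquad \beta=\frac{N-sp}{p-1},\qquad \Gamma(x)=|x|^{-\beta}.
\]
The variational problem is
\begin{equation}\label{problem}
\Sob=\inf_{u\in \D\setminus\{0\}}\frac{[u]_{s,p}^p}{\|u\|_{q}^p},\qquad\text{where}\quad
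[u]_{s,p}^p=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy
\end{equation}
and $\D=\{u\in L^q(\R^N):[u]_{s,p}<\infty\}$. When $p=2$ the minimizers are again explicit, see \cite{Li}. For general $p$, L.\,Brasco, S.\,Mosconi and M.\,Squassina \cite[Theorem 1.1]{BMS} determined their behavior at infinity without an explicit formula. Our aim is to give a simpler proof of their theorem. We state it together with an expression \eqref{value} for the limit, which is not in \cite{BMS} and comes out of our argument.

\begin{theorem}\label{main}
Every minimizer $U$ of \eqref{problem} is bounded, has constant sign, and is radially symmetric and monotone about some point. Moreover, there is $U_\infty\in\R\setminus\{0\}$ such that
\begin{equation}\label{limit}
\lim_{|x|\to\infty}|x|^{\frac{N-sp}{p-1}}\,U(x)=U_\infty .
\end{equation}
If $U\ge 0$ and $\|U\|_q=1$, then
\begin{equation}\label{value}
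U_\infty^{p-1}=\frac{\Sob}{\kappa}\int_{\R^N}U^{q-1}\,dx,\qquad\text{where}\quad
\kappa=2\int_{|x|<1}\int_{|y|>1}\frac{(\Gamma(x)-\Gamma(y))^{p-1}}{|x-y|^{N+sp}}\,dy\,dx .
\end{equation}
\end{theorem}

\begin{remark}
Minimality is used only in Proposition \ref{basic}. Hence boundedness and \eqref{limit} hold for every nontrivial, nonnegative, radially nonincreasing weak solution in $\D$ of $(-\Delta_p)^su=u^{q-1}$, since a multiple of it satisfies \eqref{euler}. This is the extension noted in \cite[Remark 1.2]{BMS}.
\end{remark}

The proof in \cite{BMS} first traps $U$ between two multiples of $\Gamma$ at infinity. This step uses local regularity results, a weak Harnack inequality, a comparison principle in exterior domains, the capacitary potential of a ball, and the computation of $(-\Delta_p)^s$ on powers of $|x|$. The limit is then obtained from two barrier constructions, one for $p>2$ and one for $p<2$. The two-sided bound was carried over to Hardy--Sobolev extremals by S.\,A.\,Marano and S.\,Mosconi \cite{MM}. Recently J.\,Li, Y.\,Shen and Z.\,Wang \cite{LSW} proved exact asymptotics for the critical equation with a Hardy potential. They classify limits of rescalings, as S.\,Kichenassamy and L.\,V\'eron \cite{KV} did in the local case. Their proof also relies on two-sided bounds, H\"older estimates, comparison principles and barriers.

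We too use the rescalings $R^\beta U(Rx)$, but we replace those tools by two observations.
\begin{itemize}
\item By homogeneity, the nonlocal flux of $\Gamma$ out of a centered ball is the same number $\kappa$ for every radius. This is all we need to know about $(-\Delta_p)^s\Gamma$ (Lemma \ref{power}).
\item For each $c>0$, a scale invariant integral which measures the interaction between the sets $\{U>c\,\Gamma\}$ and $\{U<c\,\Gamma\}$ is finite (Lemma \ref{kato}).
\end{itemize}
The tails of a convergent integral tend to zero. So a limit of rescalings as $R\to\infty$ cannot cross any multiple of $\Gamma$, and must itself be such a multiple. Its flux tells us which one. In particular, no lower bound on $U$ has to be proved beforehand.

The test function in Lemma \ref{kato} is the usual one for Kato's inequality \cite{Ka}, and the integral it controls is the $L^1$ dissipation used by J.\,L.\,V\'azquez \cite{Va} to study the fractional $p$-Laplacian flow for large times. For local equations, N.\,Garofalo \cite{Ga} uses the vanishing tails of a scale invariant monotonicity integral to show that the quotient of two fundamental solutions has a constant blow-up limit. His proof also uses two-sided bounds, H\"older estimates and comparison. From \cite{BMS} we keep the standard derivation of symmetry, and the idea of getting the upper bound by testing with $\min\{U,k\}$. Apart from textbook real analysis, we quote only the Sobolev inequality and the strict rearrangement inequality, both of which are also quoted in \cite{BMS}.

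\begin{plan}
Section \ref{sec:2} fixes the notation and states the quoted results. In Section \ref{sec:3} we show that extremals are symmetric, bounded and dominated by a multiple of $\Gamma$. Theorem \ref{main} is proved in Section \ref{sec:4}. The flux of $\Gamma$ is treated in Appendix \ref{sec:A}, which depends only on Section \ref{sec:2}.
\end{plan}

\section{Preliminary results}\label{sec:2}

\subsection{Notation}
We write $B_r$ for the open ball of radius $r$ centered at the origin, $B_r^c$ for its complement, $\omega_N=|B_1|$, and $\chi_E$ for the characteristic function of $E$. We set
\[
J_p(t)=|t|^{p-2}t,\qquad \delta u(x,y)=u(x)-u(y),\qquad d\nu=\frac{dx\,dy}{|x-y|^{N+sp}},
\]
and
\[
\E(u,\varphi)=\int_{\R^{2N}}J_p(\delta u)\,\delta\varphi\,d\nu
\]
whenever the integrand is nonnegative or integrable. This is the weak form of $(-\Delta_p)^su$ tested with $\varphi$. For $R>0$ let
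\[
u_R(x)=R^\beta u(Rx),
\]
so that $\Gamma_R=\Gamma$. A dilation of $\R^{2N}$ by $R$ multiplies $\nu$ by $R^{N-sp}=R^{\beta(p-1)}$. Therefore
\begin{equation}\label{scaling}
\E(u_R,\varphi)=\E\big(u,\varphi(\cdot/R)\big).
\end{equation}

\subsection{Elementary inequalities}
Let $\eta:\R\to\R$ be nondecreasing. For any two functions $u,v$ we have
\begin{equation}\label{monotone}
\big(J_p(\delta u)-J_p(\delta v)\big)\;\delta\big(\eta(u-v)\big)\ge 0,
\end{equation}
because each factor either vanishes or has the sign of $\delta u-\delta v$. If $\eta$ is also $1$-Lipschitz, then $\delta(\eta(u))$ lies between $0$ and $\delta u$, whence
\begin{equation}\label{trunc}
[\eta(u)]_{s,p}^p\le \E\big(u,\eta(u)\big).
\end{equation}

\subsection{Functional framework}
The space $\D$ contains the compactly supported Lipschitz functions. It is stable under $u\mapsto\eta(u)$ if $\eta$ is Lipschitz and $\eta(0)=0$. We shall use the following two results.\footnote{They are often stated on the completion of $C_c^\infty(\R^N)$ with respect to $[\,\cdot\,]_{s,p}$, which is the same space; see \cite{BGV}.}

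\begin{theorem}[Sobolev inequality, {\cite[Theorem 1]{MS}}]
The constant $\Sob$ in \eqref{problem} is positive.
\end{theorem}

\begin{theorem}[Strict rearrangement, {\cite[Theorem A.1]{FS}}]\label{rearr}
Let $0\le u\in\D$ and let $u^\#$ be its symmetric decreasing rearrangement. Then $[u^\#]_{s,p}\le[u]_{s,p}$. If equality holds, then $u$ agrees almost everywhere with a translate of $u^\#$.
\end{theorem}

We also recall two facts from real analysis. By Helly's theorem, a locally uniformly bounded sequence of nonincreasing functions on $(0,\infty)$ has a subsequence converging at every point. Next, if $1<r<\infty$, a bounded sequence in $L^r$ which converges almost everywhere converges weakly in $L^r$ to the same limit.

\subsection{Radial functions}
Let $\Rad$ be the set of functions on $\R^N\setminus\{0\}$ which are bounded, radial, nonincreasing in $|x|$ and tend to $0$ at infinity. Each $\varphi\in\Rad$ is nonnegative, and $\|\varphi\|_\infty=\lim_{x\to0}\varphi(x)$. We fix the cut-off function and the set
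\[
\psi(x)=\min\{1,(3-|x|)_+\}\in\Rad\cap\D,\qquad \Omega=B_1^c\times B_1^c .
\]

\begin{lemma}\label{domination}
There is $F\in L^1(\nu)$ with the following property. If $v$ is radially nonincreasing and $0\le v\le K\,\Gamma$ for a constant $K$, then
\[
|J_p(\delta v)\,\delta\psi|\le K^{p-1}F\qquad\text{a.e. in }\R^{2N}\setminus\Omega .
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $|x|<1$. Then $\delta\psi(x,y)=0$ unless $|y|>2$, in which case $0\le\delta v(x,y)\le K\,\Gamma(x)$ and $|x-y|\ge|y|/2$. Since $|\delta\psi|\le 1$, the claim follows from
\[
\int_{B_1\times B_2^c}\Gamma(x)^{p-1}\,d\nu\le\int_{B_1}\frac{dx}{|x|^{N-sp}}\int_{B_2^c}\Big(\frac{2}{|y|}\Big)^{N+sp}dy<\infty.\qedhere
\]
\end{proof}

\section{Properties of extremals}\label{sec:3}

\subsection{Basic properties}

\begin{proposition}\label{basic}
After a translation and multiplication by a nonzero constant, any minimizer of \eqref{problem} agrees almost everywhere with a nonnegative, radially nonincreasing function $U$ with $\|U\|_q=1$. This function satisfies
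\begin{equation}\label{euler}
\E(U,\varphi)=\Sob\int_{\R^N}U^{q-1}\varphi\,dx\qquad\text{for every }\varphi\in\D .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be a minimizer. We have $\big|\delta|U|\big|\le|\delta U|$, with strict inequality where $U(x)\,U(y)<0$. So $U$ has constant sign, and we may assume $U\ge0$ and $\|U\|_q=1$. Rearrangement preserves the $L^q$ norm, hence minimality forces equality in Theorem \ref{rearr}. This gives symmetry and monotonicity. Finally, the function $t\mapsto[U+t\varphi]_{s,p}^p-\Sob\,\|U+t\varphi\|_q^p$ has a minimum at $t=0$, and differentiating there gives \eqref{euler}.
\end{proof}

From now on $U$ denotes such a function. We obtain its boundedness from a differential inequality in the truncation level, a classical device (see \cite[Chapter 2]{LU}). The same device, applied at small levels, shows that the right-hand side of the equation is integrable.

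\begin{proposition}[Boundedness and finite mass]\label{bounded}
We have $U\in L^\infty(\R^N)$ and
\[
m:=\Sob\int_{\R^N}U^{q-1}\,dx\in(0,\infty).
\]
\end{proposition}

\begin{proof}
For $k>0$ set $M(k)=\int_{\{U>k\}}U^{q-1}dx\le \|U\|_q^q/k$ and
\[
g(k)=\int_{\R^N}U^{q-1}(U-k)_+\,dx=\int_k^\infty M\,dt,\qquad
h(k)=\int_{\R^N}U^{q-1}\min\{U,k\}\,dx=\int_0^kM\,dt .
\]
Since $g+h=\|U\|_q^q$ is finite, $g(k)\to0$ as $k\to\infty$ and $h(k)\to0$ as $k\to0$. Both functions are locally Lipschitz on $(0,\infty)$, and for almost every $k$ we have $h'=-g'=M$. Thus
\begin{equation}\label{levels}
g-k\,g'=\int_{\{U>k\}}U^q\,dx,\qquad h-k\,h'=\int_{\{U\le k\}}U^q\,dx .
\end{equation}
Test \eqref{euler} with $(U-k)_+$ and with $\min\{U,k\}$. By \eqref{trunc} and the Sobolev inequality,
\begin{equation}\label{levels2}
\|(U-k)_+\|_q^p\le g(k),\qquad \|\min\{U,k\}\|_q^p\le h(k).
\end{equation}

\vskip.1cm\noindent
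{\it Part I: large levels.} Suppose that $U$ is unbounded, so that $g>0$ everywhere. H\"older's inequality, \eqref{levels} and \eqref{levels2} give $g\le g^{1/p}\,(g-k\,g')^{1-1/q}$, that is,
\[
g-k\,g'\ge g^{1-b},\qquad\text{with }b=\frac{q-p}{p\,(q-1)}>0.
\]
Consequently, for almost every $k$,
\[
\frac{d}{dk}\Big[k^{-b}\,(1-g^b)\Big]=b\,k^{-b-1}g^{b-1}\,\big(g-k\,g'-g^{1-b}\big)\ge0 .
\]
The function in square brackets is therefore nondecreasing. But it is positive for large $k$ and tends to $0$ as $k\to\infty$, a contradiction.

\vskip.1cm\noindent
{\it Part II: small levels.} We have $h>0$ everywhere, and \eqref{levels} and \eqref{levels2} give
\[
h-k\,h'\le\|\min\{U,k\}\|_q^q\le h^{1+a},\qquad\text{with }a=\frac{q-p}{p}>0 .
\]
Consequently, for almost every $k$,
\[
\frac{d}{dk}\Big[k^{a}\,(h^{-a}-1)\Big]=a\,k^{a-1}h^{-a-1}\,\big(h-k\,h'-h^{1+a}\big)\le0 .
\]
The function in square brackets is nonincreasing, and positive for small $k$. So it stays away from zero as $k\to0$, and so does the larger quantity $(k/h(k))^a$. By monotone convergence,
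\[
\int_{\R^N}U^{q-1}\,dx=\lim_{k\to0}\frac{h(k)}{k}<\infty .\qedhere
\]
\end{proof}

\subsection{Decay estimates}
As $U$ is bounded, radially nonincreasing and in $L^q(\R^N)$, it belongs to $\Rad$. By \eqref{scaling} and \eqref{euler}, its rescalings satisfy
\begin{equation}\label{eulerR}
\E(U_R,\varphi)=\Sob\int_{\R^N}U(x)^{q-1}\,\varphi(x/R)\,dx\qquad\text{for every }\varphi\in\D .
\end{equation}

\begin{proposition}[Upper bound]\label{upper}
There is a constant $K>0$ such that, for all $R>0$ and $k>0$,
\[
\big[\min\{U_R,k\}\big]_{s,p}^p\le m\,k\qquad\text{and}\qquad U_R\le K\,\Gamma .
\]
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{trunc} and \eqref{eulerR} with $\varphi=\min\{U_R,k\}$. For the second, let $x\ne0$ be such that $k:=U_R(x)>0$. Then $\min\{U_R,k\}=k$ on $B_{|x|}$, and the Sobolev inequality yields
\[
\Sob\,k^p\,\big(\omega_N|x|^N\big)^{p/q}\le m\,k .
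\]
Since $Np/q=\beta\,(p-1)$, this says that $U_R(x)\le K\,\Gamma(x)$, with $K^{p-1}=m/(\Sob\,\omega_N^{p/q})$.
\end{proof}

\section{Proof of the main result}\label{sec:4}

For a function $u$ and a constant $c>0$, we define
\[
H_c[u](x,y)=
\begin{cases}
J_p\big(\delta u(x,y)\big)-J_p\big(c\,\delta\Gamma(x,y)\big)&\text{if }u(x)>c\,\Gamma(x)\text{ and }u(y)<c\,\Gamma(y),\\
0&\text{otherwise.}
\end{cases}
\]
In the first case $\delta u>c\,\delta\Gamma$. Hence $H_c[u]$ is nonnegative, and it is strictly positive on the whole of $\{u>c\,\Gamma\}\times\{u<c\,\Gamma\}$.

\begin{lemma}[Crossing estimate]\label{kato}
For every $c>0$ we have $\displaystyle\int_{\R^{2N}}H_c[U]\,d\nu\le m$.
\end{lemma}

\begin{proof}
Let $\eta_n(t)=\min\{1,n\,t_+\}$ and $G=\min\{c\,\Gamma,\|U\|_\infty\}$. We use the test function
\[
\varphi_n=\eta_n(U-c\,\Gamma)=\eta_n(U-G).
\]
The two expressions agree because both vanish where $c\,\Gamma\ge\|U\|_\infty$. In particular, $\varphi_n=0$ near the origin. By Lemma \ref{power} we have $G\in\D$, hence $\varphi_n\in\D$. Since $0\le\varphi_n\le1$, equation \eqref{euler} gives $\E(U,\varphi_n)\le m$.

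The map $(t,\tau)\mapsto\eta_n(t-\tau)+n\,\tau$ is continuous, nondecreasing in each variable, and zero at $(0,0)$. As $U,G\in\Rad$, it follows that $\varphi_n+n\,G\in\Rad$. This function equals $n\,G$ near the origin, so the two have the same supremum. By Lemma \ref{power},
\[
\E(\Gamma,\varphi_n)=\E(\Gamma,\varphi_n+n\,G)-\E(\Gamma,n\,G)=0,
\]
all three integrals being absolutely convergent. Therefore
\[
\int_{\R^{2N}}\big(J_p(\delta U)-J_p(c\,\delta\Gamma)\big)\,\delta\varphi_n\,d\nu=\E(U,\varphi_n)-c^{p-1}\,\E(\Gamma,\varphi_n)\le m .
\]
The integrand is nonnegative by \eqref{monotone}, and $\delta\varphi_n\to1$ on $\{U>c\,\Gamma\}\times\{U<c\,\Gamma\}$ as $n\to\infty$. We conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The validity of \eqref{limit} is not affected by translations or by nonzero constant factors. In view of Propositions \ref{basic} and \ref{bounded}, it remains to show that $U(x)/\Gamma(x)\to(m/\kappa)^{1/(p-1)}$ as $|x|\to\infty$. Note that $0<\kappa<\infty$ by Lemma \ref{power}.

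Take any sequence $R_j\to\infty$. By Proposition \ref{upper} and Helly's theorem, along a subsequence $U_{R_j}$ converges at every point of $\R^N\setminus\{0\}$ to a radially nonincreasing function $W$, with $0\le W\le K\,\Gamma$.

\vskip.1cm\noindent
{\it Step 1: $W$ is a multiple of $\Gamma$.} Fix $c>0$. If $W(x)>c\,\Gamma(x)$ and $W(y)<c\,\Gamma(y)$, the same inequalities hold for $U_{R_j}$ when $j$ is large. Thus $H_c[W]\le\liminf_jH_c[U_{R_j}]$ pointwise. Moreover,
\[
H_c[U_R](x,y)=R^{N-sp}\,H_c[U](Rx,Ry).
\]
For every $\varrho>0$, Fatou's lemma and a change of variables then give
\[
\int_{B_\varrho^c\times B_\varrho^c}H_c[W]\,d\nu\le\liminf_{j\to\infty}\int_{B_{\varrho R_j}^c\times B_{\varrho R_j}^c}H_c[U]\,d\nu=0,
\]
since $H_c[U]\in L^1(\nu)$ by Lemma \ref{kato}. So $H_c[W]=0$ almost everywhere, which means that one of the sets $\{W>c\,\Gamma\}$ and $\{W<c\,\Gamma\}$ is negligible.

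Hence no $c>0$ lies strictly between the essential infimum and the essential supremum of $W/\Gamma$. It follows that $W=\ell\,\Gamma$ almost everywhere, for some $\ell\in[0,K]$. Since $W$ is monotone and $\Gamma$ is continuous, the equality holds at every $x\ne0$.

\vskip.1cm\noindent
{\it Step 2: the value of $\ell$.} We pass to the limit in \eqref{eulerR} with $\varphi=\psi$. The right-hand side tends to $m$ by dominated convergence. We split the integral $\E(U_{R_j},\psi)$ into two parts. On $\R^{2N}\setminus\Omega$, dominated convergence applies by Lemma \ref{domination}. As for $\Omega$, we have $U_{R_j}\le K$ on $B_1^c$, so Proposition \ref{upper} gives, with $p'=p/(p-1)$,
\[
\int_\Omega|J_p(\delta U_{R_j})|^{p'}\,d\nu\le\big[\min\{U_{R_j},K\}\big]_{s,p}^p\le m\,K .
\]
The pointwise convergence $J_p(\delta U_{R_j})\to J_p(\delta W)$ is therefore also weak convergence in $L^{p'}(\Omega,\nu)$, and we can pair it with $\delta\psi\in L^p(\nu)$. Adding the two parts and using Lemma \ref{power}, we obtain
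\[
m=\E(W,\psi)=\ell^{p-1}\,\E(\Gamma,\psi)=\ell^{p-1}\kappa .
\]

Now fix a unit vector $e$. We have shown that every sequence $R_j\to\infty$ has a subsequence along which
\[
R_j^\beta\,U(R_j\,e)=U_{R_j}(e)\longrightarrow W(e)=\Big(\frac m\kappa\Big)^{\frac1{p-1}}>0 .
\]
The limit does not depend on the sequence, and $U$ is radial. This proves \eqref{limit} and \eqref{value}.
\end{proof}

\appendix

\section{The power function}\label{sec:A}

The next lemma says that $(-\Delta_p)^s\Gamma$ acts on $\Rad$ as $\kappa$ times the Dirac mass at the origin. For the computation of $(-\Delta_p)^s$ on general powers away from the origin, which we do not need, see \cite[Appendix A]{BMS} and \cite{DQ}.

\begin{lemma}\label{power}
The constant $\kappa$ in \eqref{value} is positive and finite, and
\begin{equation}\label{flux}
\E(\Gamma,\varphi)=\kappa\,\|\varphi\|_\infty\qquad\text{for every }\varphi\in\Rad,
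\end{equation}
the integrand being nonnegative. Moreover, $\min\{\Gamma,k\}\in\D$ for every $k>0$.
\end{lemma}

\begin{proof}
The function $J_p(\delta\Gamma)\,\delta\varphi$ is nonnegative whenever $\varphi$ is radially nonincreasing. By definition, $\kappa=\E(\Gamma,\chi_{B_1})\in(0,\infty]$. Since $\Gamma_r=\Gamma$, formula \eqref{scaling} gives $\E(\Gamma,\chi_{B_r})=\kappa$ for all $r>0$. If $\varphi\in\Rad$ and $0<t<\|\varphi\|_\infty$, the set $\{\varphi>t\}$ is such a ball up to a null set. The layer-cake formula and Tonelli's theorem yield
\[
\E(\Gamma,\varphi)=\int_0^{\|\varphi\|_\infty}\E\big(\Gamma,\chi_{\{\varphi>t\}}\big)\,dt=\kappa\,\|\varphi\|_\infty .
\]

In particular $\kappa=\E(\Gamma,\psi)$, and we check that this integral is finite. Outside $\Omega$ this follows from Lemma \ref{domination}. On $\Omega$ we have $|\delta\Gamma|\le\min\{1,\beta\,|x-y|\}$ and $|\delta\psi|\le\min\{1,|x-y|\}$, while $\delta\psi=0$ unless $x$ or $y$ lies in $B_3$. So the integral over $\Omega$ is at most a constant times
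\[
\int_{\R^N}\frac{\min\{1,|z|^p\}}{|z|^{N+sp}}\,dz<\infty .
\]

Finally, $\min\{\Gamma,k\}\in L^q(\R^N)$ because $\beta q=Np/(p-1)>N$, and \eqref{trunc} and \eqref{flux} give $[\min\{\Gamma,k\}]_{s,p}^p\le\kappa\,k$.
\end{proof}

\end{document}
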